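\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\newcommand{\n}{\noindent}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\Lsp}{\mathbf{L}}
\newcommand{\con}{\mathbf{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dott}{\,\cdot\,}
\newcommand{\fin}{~~$\diamondsuit$}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Determination of the flux and of a hidden coefficient]{On the determination of the flux and of a hidden coefficient in scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize what observations of solutions to $u_t+(k(x)f(u))_x=0$ reveal about $f$ and $k$. For constant $k$, one solution at one time determines any continuous $f$ up to a constant, and we find all initial data for which this is stable. If $k$ varies inside an unobservable interval, one small constant initial state determines a piecewise constant $k$ with any number of jumps, under a smallness condition of optimal order. No finite set of initial data determines every $k$. For experiments driven from outside the interval we give a complete set of invariants.
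\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the recovery of the functions $k$ and $f$ in
\begin{equation}\label{eq:cl}
  \partial_t u+\partial_x\big(k(x)f(u)\big)=0\,,\qquad u(0,\dott)=u_o\,,
\end{equation}
from observations of entropy solutions. Here $t\ge0$, $x\in\R$, the coefficient $k$ is positive and possibly discontinuous, and the range of $u$ is normalized to $[0,1]$. In traffic flow $u$ is the density of cars and $k(x)$ is the capacity of the road at $x$. A part $(a,b)$ of the road may be hidden from the observer, who nevertheless wants to find the obstructions in it.

For $k\equiv1$, Kang and Tanuma~\cite{KT} recovered a convex flux from the large time behavior of a shock, and methods based on minimization were developed in~\cite{JS,CZ,BD}. The work closest to ours is by Holden, Priuli and Risebro~\cite{HPR}. For a piecewise smooth $f$ with finitely many inflection points, they obtain an interpolant of $f$ with mesh size $2^{-\nu}$ from $2^\nu$ Riemann problems observed at a fixed time~\cite[Theorem~2.2]{HPR}. For concave $f$ they also recover a piecewise constant $k$ in a hidden interval, provided it has exactly two jumps there. The initial state is either stationary and perturbed from upstream~\cite[Theorem~2.6]{HPR}, or constant~\cite[Theorem~2.9]{HPR}. They argue that more jumps make the problem ill-posed, and they leave stability open.

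The interpolation procedure has since been extended to a class of $2\times2$ systems in~\cite{DJLP}, again with finitely many inflection points. Balance laws in product domains are treated in~\cite{DLMW}, numerical identification of a space dependent coefficient in~\cite{BMV}, and identification of the data, with accident localization as a motivation, in~\cite{CP}. We know of no earlier uniqueness theorem for the problem of~\cite{HPR} with more than two hidden jumps.

We work with primitives of $u$, which solve a Hamilton--Jacobi equation, and so we need not keep track of individual waves. In Theorem~\ref{thm:1} we show that a single solution, observed at a single time, determines an arbitrary continuous flux exactly. We also settle stability: depending on an explicit property of $u_o$, the map from the flux to the observation is either a multiple of an isometry or has no uniformly continuous inverse. Finitely many $\BV$ data never suffice.

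We then remove the restriction to two jumps. By Theorem~\ref{thm:2}, a constant initial state $\bar u$ determines exactly every piecewise constant $k$ whose jumps are at least $C\bar u$ apart, and this order is optimal. Letting $\bar u\to0$ one recovers any $k$ which has one-sided limits. Theorem~\ref{thm:3} shows that for general $k$ infinitely many experiments are needed.

Finally, Theorem~\ref{thm:4} gives a necessary and sufficient condition for two coefficients to be indistinguishable by waves sent in from outside. For analytic $f$, one Riemann problem already gives the whole distribution of the values of $k$. This corrects some of the examples in~\cite[Section~3]{HPR}.

Several of our tools are borrowed. The variational formula for discontinuous coefficients is found in Ostrov~\cite{Ost} and Daganzo~\cite{Dag}; see also~\cite{CFGM}. The limit $\bar u\to0$ is an instance of the standard device of linearizing a nonlinear inverse problem. The recovery of a distribution function from averaged stationary states has a counterpart for effective Hamiltonians, due to Luo, Tran and Yu~\cite{LTY}.

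\section{Main results}\label{sec:main}

All initial data are measurable with values in $[0,1]$. We begin with $k\equiv1$. For a continuous $f\colon[0,1]\to\R$, let $u^f$ be the entropy solution of~\eqref{eq:cl} (see the Appendix). Since a constant can be added to $f$ without changing $u^f$, we measure fluxes and observations by
\[
  \osc f=\sup f-\inf f\,,\qquad \|z\|_*=\sup_{x<y}\Big|\int_x^y z\Big|\,.
\]

\begin{definition}
A state $c$ is a \emph{plateau} of $u_o$ along a sequence $(x_n)$ if $u_o(x_n+\dott)\to c$ weakly$^*$ in $\Lsp^\infty(\R)$. The datum $u_o$ is \emph{complete} if every $c\in[0,1]$ is a plateau along some sequence.
\end{definition}

For instance, $u_o$ is complete if $u_o=c_j$ on $[j^2,(j+1)^2)$ and $(c_j)$ is dense in $[0,1]$. By repeating terms of $(c_j)$, the variation of such a datum on $[-X,X]$ can be made to diverge as slowly as we wish.

\begin{theorem}\label{thm:1}
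Let $k\equiv1$ and $T>0$.
\begin{description}
\item[(i)] If $c,c'$ are plateaus of $u_o$ along $(x_n),(x'_n)$, then for every continuous $f$
\begin{equation}\label{eq:recf}
  f(c')-f(c)=\frac1T\lim_{n\to\infty}\int_{x_n}^{x'_n}\big(u_o(x)-u^f(T,x)\big)\,dx\,.
\end{equation}
If $u_o$ is complete, then for all continuous $f,\tilde f$
\begin{equation}\label{eq:iso}
  \|u^f(T,\dott)-u^{\tilde f}(T,\dott)\|_*=T\osc(f-\tilde f)\,.
\end{equation}
\item[(ii)] If $u_o$ is not complete, there are piecewise affine $f_n,\tilde f_n$ such that $\osc(f_n-\tilde f_n)$ is a positive constant, while $\|u^{f_n}(T,\dott)-u^{\tilde f_n}(T,\dott)\|_*\to0$.
\item[(iii)] Given finitely many initial data in $\BV(\R)$, there are piecewise affine $f,\tilde f$, with arbitrarily small Lipschitz constants and $\osc(f-\tilde f)>0$, such that $u^f(T,\dott)=u^{\tilde f}(T,\dott)$ for each of these data.
\end{description}
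\end{theorem}

Both states of a Riemann datum are plateaus. Hence~\eqref{eq:recf} also gives the interpolant of~\cite[Theorem~2.2]{HPR} for every continuous $f$.

\medskip

We turn to a coefficient hidden in $(a,b)$. The function $f$ is now regarded as known, because~\eqref{eq:recf} can be applied on the homogeneous part of the road. We assume:
\begin{itemize}
\item[{\bf (H1)}] $f\in\con^2([0,1])$ is strictly concave, $f(0)=f(1)=0$, and $\max f=f(u^m)=1$.
\item[{\bf (H2)}] $k$ has finite one-sided limits everywhere, $k\equiv k_o$ outside $[a,b]$, and $m:=\inf k>0$.
\end{itemize}
Thus $k$ may be any continuous or $\BV$ function on $(a,b)$ which is bounded away from zero and has limits at the endpoints. It may exceed $k_o$. We normalize it by $k(x)=\min\{k(x-),k(x+)\}$. Then $k$ is lower semicontinuous and attains the value $m$ in $[a,b]$. Quantities associated with a second coefficient $\tilde k$, with the same $k_o$, carry a tilde.

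Let $N_o$ be a primitive of $-u_o$, and set
\begin{gather}
  L(x,v)=\max_{0\le u\le1}\big(k(x)f(u)-uv\big)\,,\qquad
  d(t;y,x)=\inf_\gamma\int_0^tL(\gamma,\dot\gamma)\,ds\,,\notag\\
  N(t,x)=\inf_{y\in\R}\big(N_o(y)+d(t;y,x)\big)\,,\label{eq:lax}
\end{gather}
where $\gamma$ ranges over absolutely continuous paths from $y$ to $x$. We call the integral the \emph{action} of $\gamma$. The solution of~\eqref{eq:cl} is $u=-\partial_xN$. For piecewise constant $k$ this is the entropy solution used in~\cite{HPR}. In general it is a weak solution and the limit of such entropy solutions (Lemma~\ref{lem:A}).

\begin{definition}
The \emph{observation} of a solution is its restriction to $x\notin(a,b)$, for all $t\geq0$ unless a time interval is specified. Its \emph{counts} are $n_e(t)=N(t,e)-N_o(e)$, $e\in\{a,b\}$.
\end{definition}

The counts are the numbers of cars which have passed $a$ and $b$. When $u_o$ is known outside $(a,b)$, the observation and the counts determine each other (Lemma~\ref{lem:counts}).

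Our first result concerns constant initial data. Fix $0<\kappa<k_o\le K$ and put $\rho=K/\kappa$. Let $\mathcal K$ be the class of coefficients satisfying {\bf (H2)} with values in $[\kappa,K]$. For $0<\ell\le b-a$, let $\mathcal K_\ell$ consist of the piecewise constant ones whose jumps are at least $\ell$ apart. Write
\[
  \Theta(y)=\int_y^b\frac{dx}{k(x)}\,,\qquad V(u)=\frac{f(u)}u\,.
\]

\begin{theorem}\label{thm:2}
Assume {\bf (H1)}, let $u_o\equiv\bar u\in(0,u^m/\rho]$, and set $T=2(b-a)/\kappa$. There are positive constants $C,c_1,c_2$, depending only on $f,\kappa,k_o,K,b-a$, with the following properties.
\begin{description}
\item[(i)] For $k\in\mathcal K$ and $t\ge0$,
\begin{equation}\label{eq:twosided}
  V(\rho\bar u)\,t\le\Theta\big(b-n_b(t)/\bar u\big)\le f'(0)\,t\,.
\end{equation}
For $k,\tilde k\in\mathcal K$,
\begin{equation}\label{eq:stab}
  \|\Theta-\tilde\Theta\|_{\Lsp^\infty(a,b)}\le C\Big(\bar u+\frac1{\bar u}\|n_b-\tilde n_b\|_{\Lsp^\infty(0,T)}\Big)\,.
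\end{equation}
\item[(ii)] If $\bar u\le c_1\ell$, then $n_b|_{[0,T]}$ determines $k$ uniquely in $\mathcal K_\ell$. The number of jumps need not be known.
\item[(iii)] Let $f''<0$ on $[0,1]$. For all small $\bar u$ and $\ell=c_2\bar u$, there are $k,\tilde k\in\mathcal K_\ell$ with the same observation and with $\|\Theta-\tilde\Theta\|_{\Lsp^\infty(a,b)}\ge\bar u/C$.
\end{description}
\end{theorem}

By~\eqref{eq:twosided}, the limit $Y(t)=\lim_{\bar u\to0}(b-n_b(t)/\bar u)$ exists, and $k$ is recovered from $k(Y(t))=-\dot Y(t)/f'(0)$ for a.e.\ $t$. The exact reconstruction in (ii) is given by~\eqref{eq:affine} below. Part (iii) shows that both the term $\bar u$ in~\eqref{eq:stab} and the condition in (ii) have the right order.

One may hope that a better initial datum would work for all $k$ at once. This is false, even if $u_o$ can be prescribed inside the hidden interval.

\begin{theorem}\label{thm:3}
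Assume {\bf (H1)}. Let $\mathcal U$ be a finite set of initial data and let $\delta>0$. There are two different piecewise constant coefficients $k,\tilde k\le k_o$, with six jumps each, which give the same observation for every $u_o\in\mathcal U$ and for every $u_o$ with $\delta\le u_o\le1-\delta$ on $(a,b)$.

Moreover, a set of constant initial states distinguishes all coefficients satisfying {\bf (H2)} if and only if it accumulates at $0$ or at $1$.
\end{theorem}

Finally we consider waves sent in from outside. Let $g_-\colon[0,1]\to[0,u^m]$ and $g_+\colon[0,1]\to[u^m,1]$ be the two inverses of $f$, and let $w=g_+-g_-$. For $0\le q\le m$ we call $g_-(q/k)$ the \emph{free}, and $g_+(q/k)$ the \emph{congested}, stationary state of flux $q$. Their masses in $(a,b)$ are
\[
  G_\pm(q)=\int_a^b g_\pm(q/k(x))\,dx\,.
\]
For $m\le q\le k_o$, let $x_a(q)$ and $x_b(q)$ be the first and the last point of $[a,b]$ at which $k\le q$. Define, for $e\in\{a,b\}$ and $t\ge0$,
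\[
  W_e(q)=\Big|\int_e^{x_e(q)}w(q/k(x))\,dx\Big|\,,\qquad
  E_e(t)=\inf_{m\le q\le k_o}\big(qt+W_e(q)\big)\,.
\]
The functions $G_\pm$ describe transmission through $(a,b)$, and $E_a,E_b$ describe reflection.

\begin{theorem}\label{thm:4}
Assume {\bf (H1)}, and let $k,\tilde k$ satisfy {\bf (H2)}.
\begin{description}
\item[(i)] Let $0<\kappa\le m$ and $R=2k_of'(0)(b-a)/\kappa$. Let $u_o=1$ on $(-\infty,a-R)$, $u_o=0$ on $(a-R,a)$ and $u_o\le u^m$ on $(b,\infty)$, with $u_o$ arbitrary and unknown on $(a,b)$. Then the observation determines $m$, $G_-$ and $W_a(m)$.
\item[(ii)] Fix $0\le q_o\le\min\{m,\tilde m\}$, and let both roads start in their free stationary state of flux $q_o$ on $(a,\infty)$. The observations agree for every common datum on $(-\infty,a)$ if and only if
\begin{equation}\label{eq:inv1}
  (m,G_-,E_a)=(\tilde m,\tilde G_-,\tilde E_a)\,.
\end{equation}
For $q_o=0$ it is enough to test the Riemann datum $\mathbf 1_{x<a}$.
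\item[(iii)] Consider all experiments in which the two roads have an arbitrary common datum outside $(a,b)$, and start on $(a,b)$ in stationary states of equal flux, both free or both congested. The observations agree in all of them if and only if
\begin{equation}\label{eq:inv2}
  (m,G_-,G_+,E_a,E_b)=(\tilde m,\tilde G_-,\tilde G_+,\tilde E_a,\tilde E_b)\,.
\end{equation}
It is enough to test the two Riemann data $\mathbf 1_{x<a}$ and $\mathbf 1_{x<b}$.
\end{description}
\end{theorem}

Suppose that $k$ is a \emph{single obstruction}, that is, $k=k_1<k_o$ on $[\xi_1,\xi_2]$ and $k=k_o$ elsewhere. Then
\[
  m=k_1\,,\qquad G_-'(0)=\Theta(a)/f'(0)\,,\qquad W_a(m)=(\xi_1-a)\,w(k_1/k_o)\,.
\]
So (i) yields $k_1,\xi_1,\xi_2$ as in~\cite[Theorem~2.6]{HPR}, but the hidden state may now be nonstationary or fully congested. Some condition downstream of $b$ is necessary, see Example~\ref{ex:jam}.

\begin{corollary}\label{cor}
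Assume in addition that $f$ is real analytic on $[0,1]$.
\begin{description}
\item[(i)] The function $G_-$ near $0$ determines the measure of $\{x\in(a,b)\,;\,k(x)\le s\}$ for every $s$. So does the observation for $u_o=\mathbf 1_{x<a}$ on any $[0,T]$ with $T>\Theta(a)/f'(0)$.
\item[(ii)] The two Riemann data of Theorem~\ref{thm:4} distinguish a single obstruction from every other coefficient satisfying {\bf (H2)}.
\item[(iii)] At most two piecewise constant coefficients $k\le k_o$ with three jumps can share the observation for $u_o=\mathbf 1_{x<a}$.
\end{description}
\end{corollary}

\section{Ill-posedness for experiments driven from outside}\label{sec:counterex}

Theorem~\ref{thm:4} reduces the search for indistinguishable coefficients to a computation.

\begin{example}
Rearranging the values of $k$ on a compact subinterval of $(x_a(m),b)$ preserves the quantities in~\eqref{eq:inv1}. This is the mechanism behind~\cite[Example~3.4]{HPR}. If the subinterval lies in $(x_a(m),x_b(m))$, those in~\eqref{eq:inv2} are preserved as well.

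By contrast, the coefficients in~\cite[Examples~3.1--3.3]{HPR} have different distributions, so for analytic $f$ they can be told apart (see also Example~\ref{ex:moments}). The travel times in those examples are computed with $u$ constant across the jumps of $k$. The preserved quantity is $kf(u)$, so the computation applies only to the leading edge $u=0$ of the rarefaction.
\end{example}

\begin{example}\label{ex:mirror}
The bound in Corollary~\ref{cor}(iii) is attained. Let $f(u)=4u(1-u)$, so that $w(s)=\sqrt{1-s}$. Take $(a,b)=(0,38)$ and
\[
  k=\tfrac9{16}\ \text{ on }[15,19)\,,\qquad k=\tfrac9{25}\ \text{ on }[19,20]\,,\qquad k=1\ \text{ elsewhere.}
\]
Between consecutive values of $k$ the functions $W_e$ are concave, and they are nonincreasing and right continuous. Hence only the values of $k$ matter in the definition of $E_e$, and
\[
  E_a(t)=\min\big\{t,\ \tfrac9{16}t+\tfrac{15\sqrt7}4,\ \tfrac9{25}t+\tfrac{72}5\big\}\,,\qquad
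  E_b(t)=\min\big\{t,\ \tfrac9{25}t+\tfrac{72}5\big\}\,.
\]
The middle line in $E_a$ passes above the point $(\frac{45}2,\frac{45}2)$ where the other two meet. Thus $E_a=E_b$, and $k$ and its mirror image $\tilde k(x)=k(38-x)$ satisfy~\eqref{eq:inv2}. This resembles the hidden layers of seismic refraction.
\end{example}

\begin{example}\label{ex:jam}
Let $k$ be a single obstruction and $u_1=g_-(k_1/k_o)$. Let $u_o$ be the congested stationary state on $(a,\infty)$, of flux
\[
  0<q_o\le\mu:=k_o\big(f(u_1)-u_1f'(u_1)\big)\,.
\]
Then no datum on $(-\infty,a)$ detects a translation of the obstruction.

To see this, take $N_o(a)=0$ and use Lemma~\ref{lem:action}. The points $y\ge a$ contribute $q_ot$ to the infimum defining $N(t,a)$, and $q_ot-G_+(q_o)$ to that defining $N(t,b)$. For $y<a$, the action $d(t;y,b)$ is unchanged by the translation. The same is true of $d(t;y,a)$ if the maximum in~\eqref{eq:trans} is attained at some $q<k_1$. Otherwise $a-y\le k_of'(u_1)t$, so that
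\[
  N_o(y)+d(t;y,a)\ge k_1t-u_1(a-y)\ge\mu t\ge q_ot\,,
\]
and $y$ can be discarded. The counts are therefore unchanged. In particular, such stationary states must be excluded from~\cite[Theorem~2.6]{HPR} when their hidden part is unknown.
\end{example}

\section{Technical proofs and reconstruction procedures}\label{sec:proof}

\subsection*{Proof of Theorem~\ref{thm:1}}
We have $u^f=\partial_xv^f$, where $v^f$ is the viscosity solution of $\partial_tv+f(\partial_xv)=0$ starting from a primitive $v_o$ of $u_o$. In (ii) and (iii) we use fluxes supported near a state $c\in(0,1)$. After subtracting $cx$ from $v$ and $v_o$, the equation becomes
\begin{equation}\label{eq:hj}
  \partial_tv+H(\partial_xv)=0\,,\qquad H(p)=f(c+p)\,.
\end{equation}
Call a Lipschitz function $\phi$ an \emph{$\eta$-valley} with bottom $z$ if $\phi'\le-\eta$ a.e.\ to the left of $z$ and $\phi'\ge\eta$ a.e.\ to the right.

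\begin{lemma}\label{lem:valley}
Let $H$ be continuous and vanish outside $(-\eta,\eta)$. Suppose that $H(p_1)=-h<0$, and that the graph of $H$ lies on or above the broken line through $(-\eta,0)$, $(p_1,-h)$, $(\eta,0)$. Then every $\eta$-valley $\phi$, with bottom $z$, is a stationary subsolution of~\eqref{eq:hj}, and
\[
  \max\big\{\phi(x),\ \phi(z)+p_1(x-z)+ht\big\}
\]
is a solution with initial value $\phi$.
\end{lemma}

\n{\it Proof.} Away from $z$ the generalized gradients of $\phi$ lie in the zero set of $H$, so $\phi$ is a solution there. At $z$ it admits no test function from above. Hence $\phi$ is a subsolution, and so is its maximum with the affine solution.

The supersolution property needs checking only where the two functions agree, say at a point with $x>z$. Every subgradient there has the form $(\sigma,p)=\theta(h,p_1)+(1-\theta)(0,p')$, with $0\le\theta\le1$ and $p'\ge\eta$. Since $p\ge\theta p_1+(1-\theta)\eta$, we get $H(p)\ge-\theta h=-\sigma$.\fin

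\medskip

\n{\bf Step 1 (Reconstruction).} If $c$ is a plateau along $(x_n)$, then $v_o(x_n+z)-v_o(x_n)\to cz$ locally uniformly in $z$. For Lipschitz $f$, local comparison with $cz-tf(c)$ gives
\begin{equation}\label{eq:plateau}
  v^f(T,x_n)-v_o(x_n)\to-Tf(c)\,.
\end{equation}
By~\eqref{eq:comp} and uniform approximation this holds for all continuous $f$, and~\eqref{eq:recf} follows. The left-hand side of~\eqref{eq:iso} equals $\osc\big(v^f(T,\dott)-v^{\tilde f}(T,\dott)\big)$. It is at most $T\osc(f-\tilde f)$ by~\eqref{eq:comp}, and for complete $u_o$ the reverse inequality follows from~\eqref{eq:plateau}.

\smallskip

\n{\bf Step 2 (Instability).} The set of plateaus is closed, so some $c\in(0,1)$ is not a plateau. Subtract $cx$. There are then $R,\delta>0$ such that $v_o$ oscillates by at least $\delta$ on every interval of length $R$. Fix $0<h<\delta/T$, and let $v^\eta$ solve~\eqref{eq:hj} with
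\[
  H_\eta(p)=h\min\{|p|/\eta-1,\,0\}\,.
\]
Since $\osc(H_\eta-H_{2\eta})=h/2$, it suffices to prove
\begin{equation}\label{eq:unstable}
  0\le v^{2\eta}(T,x)-v^\eta(T,x)\le2\eta R\,.
\end{equation}
Comparison gives $v_o\le v^\eta\le v^{2\eta}$. For the upper bound we may take $x=0$. Let $\lambda>v^\eta(T,0)$, and let $J$ be the component of $\{v_o<\lambda\}$ containing $0$.

Suppose that $v_o>\lambda-hT$ on $J$. The function equal to $\max\{v_o,\lambda+h(t-T)\}$ on $J$ and to $v_o$ elsewhere is then a subsolution for $H_\eta$ on $(0,T)$, with initial value $v_o$. This gives $v^\eta(T,0)\ge\lambda$, a contradiction.

So there is a point $y\in J$, nearest to $0$, with $v_o(y)\le\lambda-hT$. Between $0$ and $y$ the oscillation of $v_o$ is at most $hT$, hence $|y|<R$. The function
\[
  \phi(x)=2\eta|x-y|+\max\{v_o(z)\,;\ z\text{ between $x$ and }y\}
\]
is a $2\eta$-valley with bottom $y$, and $\phi\ge v_o$. By Lemma~\ref{lem:valley},
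\[
  v^{2\eta}(T,0)\le\max\{\phi(0),\,v_o(y)+hT\}\le\lambda+2\eta R\,.
\]
This proves~\eqref{eq:unstable}, and hence (ii).

\smallskip

\n{\bf Step 3 (Regular levels of $\BV$ data).} Let $u_o\in\BV(\R)$ be right continuous, and let $\sigma(x)$ be $\arctan x$ plus the variation of $u_o$ on $(-\infty,x]$. Then $u_o=U\circ\sigma$, where $U$ is Lipschitz on a compact interval and affine on the gaps in the range of $\sigma$. The set where $U'$ vanishes or does not exist has an image of measure zero. Hence, for a.e.\ $c$, the set $U^{-1}(c)$ consists of finitely many interior points $s_j$, with $U'(s_j)\ne0$.

Define $x_j$ by $\sigma(x_j-)\le s_j\le\sigma(x_j)$. These points are distinct, because $U$ is affine on each gap. The first order expansion of $U$ at $s_j$ shows that:
\begin{itemize}
\item $u_o-c$ changes sign exactly at the points $x_j$, and is bounded away from $0$ outside any neighborhood of them;
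\item for small $r$, we have $|u_o(x)-c|\le2|u_o(x')-c|$ whenever $|x'-x_j|\le r$ and $x$ lies strictly between $x_j$ and $x'$.
\end{itemize}
Fix $c\in(0,1)$ with these properties for all the given data, and subtract $cx$.

\smallskip

\n{\bf Step 4 (Nonuniqueness).} Fix $\theta>0$, and put $h=\theta\eta$, $p_1=-\eta/2$. Let $\mathcal H$ be the set of all $H$ such that both $H(p)$ and $-H(-p)$ satisfy the assumptions of Lemma~\ref{lem:valley}. It contains the broken line through $(-\eta,0)$, $(p_1,-h)$, $(-p_1,h)$, $(\eta,0)$, extended by zero. It also contains small piecewise affine perturbations of this function near $p=0$, with Lipschitz constants at most $3\theta$. We show that, for small $\eta$, $v(T,\dott)$ is the same for all $H\in\mathcal H$.

Choose $r\le\theta T/5$ as in Step~3, so that the intervals $B_j=[x_j-r,x_j+r]$ are disjoint. For small $\eta$, the set $\{|v_o'|<\eta\}$ lies within distance $r/2$ of the points $x_j$. We construct a subsolution $\underline v$ and a supersolution $\overline v$, both equal to $v_o$ outside the $B_j$.

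Suppose that $v_o'$ changes from negative to positive at $x_j$; in the opposite case apply the construction to $-v$. Let $[x_-,x_+]$ be the smallest closed interval containing $x_j$ and $B_j\cap\{|v_o'|<\eta\}$. On it $|v_o'|\le2\eta$ a.e., by Step~3. The function $v_o(x)-p_1x$ attains its minimum over $B_j$ at some $z\in[x_-,x_+]$. Put
\[
  P(x)=v_o(z)+p_1(x-z)\,,\qquad Q(x)=v_o(z)+2\eta|x-z|\,,\qquad \phi^+=\max\{v_o,Q\}\,.
\]
Let $\phi^-=v_o$ outside $[x_-,x_+]$, and inside this interval let
\[
  \phi^-(x)=\max\big\{v_o(x_-)-2\eta(x-x_-),\ v_o(x_+)+2\eta(x-x_+)\big\}\,.
\]
Then $\phi^-\le v_o\le\phi^+$, and $\phi^+=Q$ on $[x_-,x_+]$. Both $\phi^\pm$ are $\eta$-valleys on $B_j$, and $\phi^+$ has bottom $z$. By Lemma~\ref{lem:valley},
\[
  \underline v=\max\{\phi^-,P+ht\}\,,\qquad \overline v=\max\{\phi^+,P+ht\}
\]
are a sub- and a supersolution in $B_j$, with $\underline v\le v_o\le\overline v$ at $t=0$.

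Since $v_o(x_j\pm r)>v_o(x_j)$, while $Q$ and $P+ht$ equal $v_o(x_j)+O(\eta)$, both functions coincide with $v_o$ near $\partial B_j$ for $t\le T$ and small $\eta$. The pieces therefore fit together, and $\underline v\le v\le\overline v$. Wherever $\phi^+\ne\phi^-$ we have
\[
  \phi^-\le\phi^+=Q\le P+5\eta r\le P+hT\,.
\]
Hence $\underline v(T,\dott)=\overline v(T,\dott)$. Neither function depends on $H\in\mathcal H$, which proves (iii).\fin

\subsection*{Two lemmas on the variational formula}
From now on {\bf (H1)} and {\bf (H2)} hold. We use freely the monotonicity properties of $d$ in Lemma~\ref{lem:A}. We also use the symmetry
\begin{equation}\label{eq:sym}
  u(t,x)\mapsto1-u(t,a+b-x)\,,\qquad f(u)\mapsto f(1-u)\,,\qquad k(x)\mapsto k(a+b-x)\,,
\end{equation}
which preserves~\eqref{eq:lax} and exchanges the two endpoints, as well as free and congested states.

\begin{lemma}\label{lem:counts}
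Let two coefficients, and two initial data, agree outside $[\alpha,\beta]$. The solutions agree outside $[\alpha,\beta]$ up to time $T$ if and only if the functions $N(t,e)-N_o(e)$, $e\in\{\alpha,\beta\}$, agree up to time $T$.
\end{lemma}

\n{\it Proof.} Necessity follows from $\partial_tN=kf(u)$ and the continuity of $N$. Conversely, let $x>\beta$ and cut each path at its last visit to $\beta$. Then $N(t,x)$ is an infimum over paths in $(\beta,\infty)$ which start either at $(0,y)$ with cost $N_o(y)$, or at $(s,\beta)$ with cost $N(s,\beta)$. The case $x<\alpha$ is the same.\fin

\begin{lemma}\label{lem:action}
{\bf (i)} For all $x,y$ and $0\le q\le m$, we have $d(t;y,x)\ge qt-\int_y^xg_\pm(q/k)$.

\n{\bf (ii)} For $y\le x$, the identity
\begin{equation}\label{eq:trans}
  d(t;y,x)=\max_{0\le q\le m}\Big(qt-\int_y^xg_-(q/k)\Big)
\end{equation}
holds if the maximum is attained at some $q<m$, or if $k=m$ at some point of $[y,x]$. For $y\ge x$ the same is true with $g_+$.

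\n{\bf (iii)} We have $d(t;a,a)=E_a(t)$ and $d(t;b,b)=E_b(t)$. For $y\ge a$,
\[
  d(t;y,a)\ge E_a(t)+\int_a^yg_-(m/k)\,.
\]
\end{lemma}

\n{\it Proof.} If $0\le q\le k(x)$, the definition of $L$ gives
\begin{equation}\label{eq:young}
  L(x,v)\ge q-g_\pm(q/k(x))\,v\,,
\end{equation}
with equality for $v=k(x)f'(g_\pm(q/k(x)))$. A path with this velocity will be called a \emph{$q$-characteristic}. Integrating~\eqref{eq:young} proves (i).

In (ii) we may assume $y<x$. The function to be maximized is concave in $q$, with derivative $t-\tau(q)$, where
\[
  \tau(q)=\int_y^x\frac{dz}{k(z)f'(g_-(q/k(z)))}
\]
is the time taken by the $q$-characteristic from $y$ to $x$. If the maximizer $q$ is interior, then $\tau(q)=t$ and this characteristic attains the bound. If it is $0$, then $t\le\tau(0)$ and $d(t;y,x)\le d(\tau(0);y,x)=0$. If it is $m$, then $\tau(m)\le t$. In this case we follow the $m$-characteristic and rest for the time $t-\tau(m)$ at a point where $k=m$. Since $L(\dott,0)=k$, the bound is again attained. The case $y\ge x$ follows from~\eqref{eq:sym}.

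For (iii), let $\gamma$ go from $y\ge a$ to $a$, and let $q$ be the minimum of $k$ along $\gamma$. Then $m\le q\le k_o$, and $\gamma$ visits $x_a(q)$. By~\eqref{eq:young},
\[
  L(\gamma,\dot\gamma)\ge q-g_-(q/k(\gamma))\,\dot\gamma+w(q/k(\gamma))\max\{-\dot\gamma,0\}\,.
\]
The action is thus at least $qt+\int_a^yg_-(q/k)+W_a(q)$, which gives the lower bound.

Conversely, fix $q\in[m,k_o]$. Follow the $q$-characteristic for $g_-$ from $a$ to some $z\le x_a(q)$, and return along the one for $g_+$. By lower semicontinuity of $k$, the duration is finite for $z<x_a(q)$. It is continuous in $z$, with values in $[0,\infty]$. Either some $z$ gives the duration $t$, or we take $z=x_a(q)$ and rest there for the remaining time, at a cost $k(z)\le q$ per unit time. The action is at most $qt+W_a(q)$, so $d(t;a,a)=E_a(t)$. The formula at $b$ follows from~\eqref{eq:sym}.\fin

\subsection*{Proof of Theorem~\ref{thm:2}}
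Take $N_o(y)=\bar u(b-y)$, and for $y\le b$ set
\[
  \psi_t(y)=\bar u(b-y)+\max_{0\le q\le m}\Big(qt-\int_y^bg_-(q/k)\Big)\,.
\]
By Lemma~\ref{lem:action}(i) and $g_+\ge\bar u$, the points $y>b$ contribute at least $mt=\psi_t(b)$ to the infimum defining $N(t,b)$. Hence $n_b(t)\ge\inf_{y\le b}\psi_t(y)$.

\smallskip

\n{\bf Step 1 (General coefficients).} If $\Theta(y)=f'(0)t$, then $d(t;y,b)=0$, so $n_b(t)\le\bar u(b-y)$. This is the second inequality in~\eqref{eq:twosided}.

For the first, write $V=V(\rho\bar u)$, take $q=mf(\rho\bar u)$, and define $z$ by $\Theta(z)=Vt$. Since $g_-(q/k)\le\rho\bar u$ and $f(u)/u$ decreases, $g_-(q/k)\le q/(kV)$. For $z\le y\le b$ it follows that
\[
  \psi_t(y)\ge\bar u(b-y)+m\rho\bar u\,\big(\Theta(z)-\Theta(y)\big)\ge\bar u(b-z)\,.
\]
For $y<z$ the bound $\psi_t(y)\ge\bar u(b-z)$ is trivial. This proves~\eqref{eq:twosided}.

As $V\ge1$, every $y\in[a,b]$ equals $b-n_b(t)/\bar u$ for some $t\le T$. With $\tilde y=b-\tilde n_b(t)/\bar u$ we obtain
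\[
  |\Theta(y)-\tilde\Theta(y)|\le|\Theta(y)-\tilde\Theta(\tilde y)|+\frac{|y-\tilde y|}\kappa\le\big(f'(0)-V\big)T+\frac{|n_b(t)-\tilde n_b(t)|}{\kappa\bar u}\,.
\]
Since $f'(0)-V=O(\bar u)$, this is~\eqref{eq:stab}.

\smallskip

\n{\bf Step 2 (Minimizers).} Let $k\in\mathcal K$ be piecewise constant and let $\rho f(\bar u)<1$. Put
\[
  \lambda_0=f'(0)\,,\qquad\lambda_1=f'\big(g_-(\rho f(\bar u))\big)=\lambda_0-O(\bar u)\,.
\]
For $t>0$ and $y<b$, the maximizer $q(t,y)$ in $\psi_t(y)$ is unique and continuous. It is nondecreasing in $t$, strictly so where $0<q<m$. The one-sided derivatives of $\psi_t$ are
\begin{equation}\label{eq:dpsi}
  \psi_t'(y\pm)=g_-\big(q(t,y)/k(y\pm)\big)-\bar u\,.
\end{equation}
Far to the left $q(t,y)=0$, and near $b$ we have $q(t,y)>Kf(\bar u)$. Hence $\psi_t$ attains its minimum, and every minimizer $y$ satisfies $y<b$ and
\begin{equation}\label{eq:opt}
  0<k(y+)f(\bar u)\le q(t,y)\le k(y-)f(\bar u)<m\,.
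\end{equation}
Lemma~\ref{lem:action}(ii) now gives $n_b(t)=\min\psi_t$. The $q(t,y)$-characteristic from $y$ to $b$ takes the time $t$, and its speed lies between $\lambda_1k$ and $\lambda_0k$. Thus
\begin{equation}\label{eq:window}
  \lambda_1t\le\Theta(y)\le\lambda_0t\,.
\end{equation}
If $t'>t$ and $y'>y$, then~\eqref{eq:dpsi} and~\eqref{eq:opt} give $\psi_{t'}(y')-\psi_{t'}(y)>\psi_t(y')-\psi_t(y)\ge0$. So any choice $y(t)$ of minimizers is nonincreasing.

\smallskip

\n{\bf Step 3 (Exact reconstruction).} Let $k\in\mathcal K_\ell$ have the jumps $\xi_1>\dots>\xi_r$ in $[a,b)$. Put $\xi_0=b$ and $\xi_{r+1}=-\infty$. Let $k_j$ be the value of $k$ on $I_j=(\xi_j,\xi_{j-1})$, and let $q_j=k_jf(\bar u)$. Choose $c_1$ so that $\bar u\le c_1\ell$ implies
\begin{equation}\label{eq:small}
  \rho f(\bar u)<1\,,\qquad\frac{\lambda_0}{\lambda_1}<1+\frac\ell{\rho(b-a)}\,.
\end{equation}
For $2\le j\le r$ the last expression is at most $\Theta(\xi_j)/\Theta(\xi_{j-1})$. Hence each of the intervals
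\[
  \big(\Theta(\xi_{j-1})/\lambda_1,\ \Theta(\xi_j)/\lambda_0\big)\,,\qquad j=1,\dots,r+1\,,
\]
is nonempty. Each begins before $T$, because $\lambda_1>\lambda_0/2>1/2$. On the $j$th of them $y(t)\in I_j$, by~\eqref{eq:window}.

Whenever $y(t)\in I_j$, we have $q(t,y(t))=q_j$ by~\eqref{eq:opt}, and therefore
\begin{equation}\label{eq:affine}
  n_b(t)=q_jt+\sum_{i<j}|I_i|\,\big(\bar u-g_-(q_j/k_i)\big)\,.
\end{equation}
On a time interval where $y(t)=\xi_j$, the derivative $n_b'(t)=q(t,\xi_j)$ is strictly increasing. Since $y(t)$ is monotone and $q_j\ne q_{j+1}$, the maximal subintervals of $[0,T]$ on which $n_b$ is affine correspond, in order, to $I_1,\dots,I_{r+1}$.

Their number gives $r$, and their slopes give the values $k_j$. The intercept of the $(j+1)$st piece then gives $|I_j|$ by induction on $j$, because its coefficient $\bar u-g_-(q_{j+1}/k_j)$ is nonzero. This proves (ii).

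\smallskip

\n{\bf Step 4 (Optimality).} Let $\xi=(a+b)/2$ and $Z=[\xi,\xi+3\ell]$. Put
\[
  k=\kappa\ \text{ on }[a,\xi]\cup[\xi+\ell,\xi+2\ell]\,,\qquad
  \tilde k=\kappa\ \text{ on }[a,\xi]\cup[\xi+2\ell,\xi+3\ell]\,,
\]
and let both equal $k_o$ elsewhere. Then $\|\Theta-\tilde\Theta\|_{\Lsp^\infty}=\ell(1/\kappa-1/k_o)$. Write $q_-=\kappa f(\bar u)$ and $q_+=k_of(\bar u)$; the difference $\Delta=q_+-q_-$ is comparable to $\bar u$.

Lemma~\ref{lem:action}(i) with $q=q_+$, used with $g_-$ for $y\le a$ and with $g_+$ for $y\ge a$, gives $n_a(t)\ge q_+t$. The characteristic arriving from the left gives equality. Thus $n_a=\tilde n_a$. Since $\psi_t=\tilde\psi_t$ outside $Z$, it remains to show that neither has a minimizer in $Z$.

Suppose that $y\in Z$ minimizes $\psi_t$; the argument for $\tilde\psi_t$ is identical. By~\eqref{eq:opt}, $q_-\le q(t,y)\le q_+$. For $|z-\xi|\le(b-a)/4$ the function $q\mapsto\int_z^bg_-(q/k)$ is uniformly convex, because $f''<0$. Its derivative at $q(t,y)$ is $t+O(|z-y|)$. Hence
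\[
  |q(t,z)-q(t,y)|\le C_1|z-y|\,,
\]
with $C_1$ independent of $t$, $\ell$ and small $\bar u$.

Put $s=\Delta/(8C_1)$ and assume $3\ell\le s$. Within distance $s$ of $Z$ we then have $|q(t,z)-q(t,y)|\le\Delta/4$ and $|\psi_t'|\le C_2\bar u$. By~\eqref{eq:dpsi} there is a constant $c_3>0$ such that:
\begin{itemize}
\item if $q(t,y)\le(q_-+q_+)/2$, then $\psi_t'\le-c_3\bar u$ on $(\xi+3\ell,\xi+3\ell+s)$;
\item otherwise, $\psi_t'\ge c_3\bar u$ on $(\xi-s,\xi)$.
\end{itemize}
In both cases $\min\psi_t\le\psi_t(y)+(3C_2\ell-c_3s)\bar u$. For $\ell=c_2\bar u$ with $c_2$ small this is a contradiction, which proves (iii).\fin

\subsection*{Proof of Theorem~\ref{thm:3}}
Start with a compact subinterval of $(a,b)$. If some $u_o\in\mathcal U$ equals $0$ a.e., or $1$ a.e., on a subinterval of it, pass to that subinterval and continue with the remaining data. We arrive at an interval $[\alpha,\beta]$, with middle third $I=[\alpha',\beta']$, and at a number $\sigma>0$, such that each datum in the statement equals $0$ on $(\alpha,\beta)$, or equals $1$ there, or satisfies
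\begin{equation}\label{eq:mass}
  \int_{\beta'}^\beta u_o\ge\sigma\,,\qquad\int_\alpha^{\alpha'}(1-u_o)\ge\sigma\,.
\end{equation}
Choose $0<\ve<k_o/2$ so that $g_-(2\ve/k_o)$ and $1-g_+(2\ve/k_o)$ are at most $\sigma/(\beta-\alpha)$. Let $k=\ve$ on $[a,\alpha]\cup[\beta,b]$, let $k=k_o/2$ on an interval inside $(\alpha',\beta')$, and let $k=k_o$ elsewhere. Define $\tilde k$ by translating the last interval within $(\alpha',\beta')$.

Let $e\in\{\alpha,\beta\}$. Since $k(e)=m=\ve$, Lemma~\ref{lem:action}(ii) gives $d(t;y,e)=\tilde d(t;y,e)$ for all $y\notin I$. We claim that, for either coefficient, the points $y\in I$ can be omitted from the infimum defining $N(t,e)$. If $u_o=0$ on $(\alpha,\beta)$, the point $\alpha$ is at least as good as $y$. If $u_o=1$ there, so is $\beta$. In the case~\eqref{eq:mass},
\begin{align*}
  N_o(y)+d(t;y,\beta)&\ge N_o(\beta)+\ve t+\int_y^\beta\big(u_o-g_-(\ve/k)\big)\ge N_o(\beta)+d(t;\beta,\beta)\,,\\
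  N_o(y)+d(t;y,\alpha)&\ge N_o(\alpha)+\ve t+\int_\alpha^y\big(g_+(\ve/k)-u_o\big)\ge N_o(\alpha)+d(t;\alpha,\alpha)\,.
\end{align*}
Thus $N=\tilde N$ at $\alpha$ and $\beta$, and Lemma~\ref{lem:counts} gives the first assertion.

A set of constants accumulating neither at $0$ nor at $1$ lies in $\{0,1\}\cup[\delta,1-\delta]$ for some $\delta$, so it fails to distinguish such a pair. A set accumulating at $0$ distinguishes any two coefficients, by~\eqref{eq:stab}. Accumulation at $1$ is reduced to this case by~\eqref{eq:sym}.\fin

\subsection*{Proof of Theorem~\ref{thm:4}}
Take $N_o(a)=0$. We first note that
\begin{equation}\label{eq:asym}
  0\le E_a(t)-mt\nearrow W_a(m)\le b-a\qquad\text{as }t\to\infty\,.
\end{equation}
Indeed, lower semicontinuity gives $x_a(q)\nearrow x_a(m)$ as $q\searrow m$, so $W_a$ is continuous at $m$.

\smallskip

\n{\bf Step 1 (Unknown hidden state).} Since $L(x,v)\ge m-u^mv$, and $u_o\le u^m$ beyond $b$, we have
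\begin{equation}\label{eq:flush}
  N_o(y)+d(t;y,e)\ge mt-(b-a)\,,\qquad y\ge a,\ e\in\{a,b\}\,.
\end{equation}
Among the points $y\le a$ the best one is $a-R$, where $N_o=0$. By~\eqref{eq:trans},
\[
  A(t):=d(t;a-R,b)=\max_{0\le q\le m}\big(qt-Rg_-(q/k_o)-G_-(q)\big)\,.
\]
Put $t_o=2(b-a)/\kappa$. From $g_-(s)\ge s/f'(0)$ we get $Rg_-(q/k_o)\ge qt_o$. Hence $A(t)=0$ for $t\le t_o$, and $A(t)\le mt-2(b-a)$ for $t\ge t_o$. By~\eqref{eq:flush}, $N(t,b)=A(t)$ for $t\ge t_o$. Legendre duality now yields
\[
  m=\lim_{t\to\infty}\frac{n_b(t)}t\,,\qquad
  G_-(q)=\sup_{t\ge t_o}\big(qt-n_b(t)+n_b(t_o)\big)-Rg_-(q/k_o)\,.
\]

If $m=k_o$, then $W_a(m)=0$. Let $m<k_o$. Cutting paths at their first visit to $a$ gives
\[
  d(t;a-R,a)=\inf_{0<s\le t}\big(\varphi(s)+E_a(t-s)\big)\,,\qquad
  \varphi(s)=\max_{0\le q\le k_o}\big(qs-Rg_-(q/k_o)\big)\,,
\]
where $\varphi(s)$ is the action of the straight path. The function $\varphi(s)-ms$ attains the minimum value $-Rg_-(m/k_o)$ and tends to $\infty$ as $s\to\infty$. By~\eqref{eq:asym},
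\[
  d(t;a-R,a)-mt\to W_a(m)-Rg_-(m/k_o)\le-(b-a)\,.
\]
By~\eqref{eq:flush}, $n_a(t)-mt$ has the same limit. This determines $W_a(m)$ and proves (i).

\smallskip

\n{\bf Step 2 (Stationary states).} Let $N_o(y)=-\int_a^yg_-(q_o/k)$ for $y\ge a$. We claim that
\begin{equation}\label{eq:stat}
\begin{aligned}
  \inf_{y\ge a}\big(N_o(y)+d(t;y,a)\big)&=E_a(t)\,,\\
  \inf_{y\ge a}\big(N_o(y)+d(t;y,b)\big)&=\max_{q_o\le q\le m}\big(qt-G_-(q)\big)\,,
\end{aligned}
\end{equation}
and that both infima are attained in $[a,b]$. The first line follows from Lemma~\ref{lem:action}(iii). For $q_o\le q\le m$ and $y\ge a$, part (i) of that lemma gives
\[
  N_o(y)+d(t;y,b)\ge qt-G_-(q)+\int_a^y\big(g_-(q/k)-g_-(q_o/k)\big)\ge qt-G_-(q)\,.
\]
If the maximizer of $qt-G_-(q)$ on $[0,m]$ is at least $q_o$, then $y=a$ gives equality, by~\eqref{eq:trans}. Otherwise $t<G_-'(q_o-)$, and the $q_o$-characteristic traced backward from $(t,b)$ stays in $[a,b]$. If $q_o=m$ and it reaches $x_b(m)$, we let it rest there. This path gives the value $q_ot-G_-(q_o)$, and the claim follows.

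\smallskip

\n{\bf Step 3 (Sufficiency).} In (ii), the points $y\ge a$ contribute~\eqref{eq:stat} to the counts. For $y<a$, the action $d(t;y,b)$ depends only on $m$ and $G_-$, by~\eqref{eq:trans}. The action $d(t;y,a)$ depends only on $E_a$, as in Step~1. Since $N_o(b)=-G_-(q_o)$, condition~\eqref{eq:inv1} implies that the counts agree.

In (iii) we may assume, by~\eqref{eq:sym}, that the hidden states are free. Under~\eqref{eq:inv2}, $N_o=\tilde N_o$ outside $(a,b)$, and the points $y\in[a,b]$ again contribute~\eqref{eq:stat}. A path starting outside $[a,b]$ is cut at its first visit to $\{a,b\}$. The first part lies where $k=k_o$. The least action of the second part is one of the four functions $d(\dott;e,e')$, $e,e'\in\{a,b\}$. By Lemma~\ref{lem:action}, these are determined by the quantities in~\eqref{eq:inv2}. So the counts agree.

\smallskip

\n{\bf Step 4 (Necessity).} In (ii), the experiment of (i), with $\kappa=\min\{m,\tilde m\}$, gives $m$ and $G_-$. If instead $u_o=1$ on $(-\infty,a)$, no point $y<a$ is better than $a$, and~\eqref{eq:stat} gives $n_a=E_a$. For $u_o=\mathbf 1_{x<a}$ we get both
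\begin{equation}\label{eq:riem}
  n_a(t)=E_a(t)\,,\qquad n_b(t)=\max_{0\le q\le m}\big(qt-G_-(q)\big)\,,
\end{equation}
so this datum alone determines $m,G_-,E_a$. By~\eqref{eq:sym}, the datum $\mathbf 1_{x<b}$ determines $G_+$ and $E_b$.\fin

\subsection*{Proof of Corollary~\ref{cor}}
The function $g_-$ is analytic on $[0,1)$. Let $\sum_{j\ge1}a_js^j$ be its Taylor series at $0$, with radius of convergence $r$, and let $S=\{j\,;\,a_j\ne0\}$. Since $g_-'(1-)=\infty$, we have $0<r\le1$.

The circle $|s|=r$ is not a natural boundary of the series. If $r<1$, then $s=r$ is a regular point. If $r=1$, write $1-f=\chi^p$ near $u^m$, with $p$ an integer and $\chi$ conformal and positive to the left of $u^m$. Then $g_-(s)=\chi^{-1}((1-s)^{1/p})$ continues the series across all points $s\ne1$ of the circle close to $1$.

By Fabry's theorem, $S$ cannot have density zero, and so $\sum_{j\in S}1/j=\infty$. The Taylor coefficients of $G_-$ give the moments $\int_a^bk^{-j}$ for $j\in S$. By M\"untz's theorem these determine the distribution of $1/k$. Moreover, by~\eqref{eq:riem}, $n_b|_{[0,T]}$ determines $G_-$ on $[0,n_b'(T-)]$, and $n_b'(T-)>0$ if $T>G_-'(0)=\Theta(a)/f'(0)$. This proves (i).

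Let $k$ be a single obstruction, and let $\tilde k$ give the same two observations. By (i), $\tilde k$ takes only the values $k_1$ and $k_o$, the former on a set of measure $\xi_2-\xi_1$. By~\eqref{eq:asym} and its analogue at $b$, the first and last points of this set are $\xi_1$ and $\xi_2$. Hence $\tilde k=k$, which is (ii).

A coefficient with three jumps consists of two adjacent layers, whose values and lengths are known by (i). For each of the two possible orders, $W_a(m)$ is strictly increasing under translation to the right. This proves (iii).\fin

\section{Explicit reconstruction examples}

In both examples $f(u)=4u(1-u)$, so that $g_-(s)=(1-\sqrt{1-s})/2$.

\begin{example}\label{ex:moments}
Release a queue at $a$ onto an empty road. By~\eqref{eq:riem}, the Legendre transform of the count at $b$ is
\[
  G_-(q)=\frac q4\int_a^b\frac{dx}k+\frac{q^2}{16}\int_a^b\frac{dx}{k^2}+\frac{q^3}{32}\int_a^b\frac{dx}{k^3}+\cdots\,.
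\]
Replace two different layers by a single one carrying their weighted harmonic mean, as in~\cite[Examples~3.1 and~3.2]{HPR}. The first coefficient, which is the arrival time of the first car, is unchanged. The second decreases strictly, by Jensen's inequality. The change is therefore visible immediately after the first car arrives.
\end{example}

\begin{example}
The two roads of Example~\ref{ex:mirror} belong to $\mathcal K_\ell$ with $\ell=1$ and $\rho=25/9$. Here $\lambda_0/\lambda_1=(1-\rho f(\bar u))^{-1/2}$, so~\eqref{eq:small} holds for $\bar u=10^{-3}$. With this constant datum each count at $b$ has four affine pieces. Their slopes, divided by $f(\bar u)$, are
\[
  1,\ \tfrac9{25},\ \tfrac9{16},\ 1\quad\text{for }k\,,\qquad\qquad
  1,\ \tfrac9{16},\ \tfrac9{25},\ 1\quad\text{for }\tilde k\,.
\]
Solving~\eqref{eq:affine} for the lengths gives $18,1,4$ in the first case and $15,4,1$ in the second. Both roads are recovered exactly, although no experiment of Theorem~\ref{thm:4}(iii) separates them.
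\end{example}

\section{Conclusions}

One solution at one time determines a continuous flux stably precisely when the initial datum is complete. A hidden coefficient is determined by constant initial states with a resolution proportional to the density, whatever the number of its jumps. Waves sent into a free or congested stationary state determine exactly the quantities in~\eqref{eq:inv2}.

Some questions are not settled here. We do not know whether an incomplete datum of infinite variation can determine every continuous flux; by Theorem~\ref{thm:1} it cannot do so stably. Stationary states which are partly free and partly congested are covered only by Theorem~\ref{thm:4}(i). Finally, our results on $k$ use the concavity of $f$.

\appendix
\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{theorem}{0}\setcounter{equation}{0}

We first recall the classical results used above. For continuous $f$, the equation $\partial_tv+f(\partial_xv)=0$ has a unique Lipschitz viscosity solution for each Lipschitz datum, and Lipschitz sub- and supersolutions satisfy the comparison principle. For Lipschitz $f$, comparison also holds in cones of slope $\mathrm{Lip}(f)$; see~\cite{Bar}. In particular, for a common datum,
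\begin{equation}\label{eq:comp}
  t\min(\tilde f-f)\le v^f(t,x)-v^{\tilde f}(t,x)\le t\max(\tilde f-f)\,.
\end{equation}
For Lipschitz $f$, $\partial_xv^f$ is the Kru\v zkov solution~\cite{KaR}. For continuous $f$ we take $u^f=\partial_xv^f$ as the definition. By~\eqref{eq:comp}, it is the weak$^*$ limit of the Kru\v zkov solutions for any Lipschitz fluxes converging uniformly to $f$.

M\"untz's theorem~\cite{BE} states that if $S\subset\{1,2,\dots\}$ and $\sum_{j\in S}1/j=\infty$, then $1$ and the powers $s^j$, $j\in S$, span a dense subspace of $\con^0([0,B])$ for every $B>0$. Fabry's theorem~\cite{Rem} states that if a power series has a finite positive radius of convergence, and its nonzero coefficients have density zero, then its circle of convergence is a natural boundary.

For piecewise constant $k$, an entropy solution is a weak solution which satisfies Kru\v zkov's conditions away from the jumps, and whose traces at each jump $\xi$ satisfy
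\begin{equation}\label{eq:bad}
  u(t,\xi-)>u^m>u(t,\xi+)
\end{equation}
only for a null set of times. The traces exist in the strong sense~\cite{Pan}. Such a solution is unique, and it is the one selected by the smallest jump condition of~\cite{KR,HPR}; see~\cite{AJG,AKR}. The following lemma is known in closely related settings~\cite{Ost,Dag,CFGM}. We include a proof under our assumptions.

\begin{lemma}\label{lem:A}
Assume {\bf (H1)} and {\bf (H2)}.
\begin{description}
\item[(i)] The function $d$ is Lipschitz, with $0\le\partial_td\le\sup k$, $0\le\partial_yd\le1$ and $-1\le\partial_xd\le0$.
\item[(ii)] The function $u=-\partial_xN$ takes values in $[0,1]$, $N(0+,\dott)=N_o$, and $\partial_tN=kf(u)$ a.e.
\item[(iii)] If $k$ is piecewise constant, $u$ is the entropy solution. In general, $u$ is the weak$^*$ limit of the entropy solutions for piecewise constant coefficients converging uniformly to $k$.
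\end{description}
\end{lemma}

\n{\it Proof.} Let $\Lambda=\sup k\cdot\max|f'|$. Then $L(x,v)\ge\max\{-v,0\}$, with equality for $|v|\ge\Lambda$. Speeding up a path does not increase its action, since $L(x,\lambda v)\le\lambda L(x,v)$ for $\lambda\ge1$. Resting costs at most $\sup k$ per unit time. A fast segment, added at either end of a path, costs its length if it points to the left, and nothing otherwise. This proves (i), the bounds on $u$, and $N_o\le N\le N_o+t\sup k$.

Cutting paths at time $t-h$ and using these bounds, we get
\begin{equation}\label{eq:dpp}
  N(t,x)=\min_{|y-x|\le\Lambda h}\big(N(t-h,y)+d(h;y,x)\big)\,.
\end{equation}
A nearly optimal path here has action $O(h)$. It thus moves only $O(h)$ to the left in total, and stays within $O(h)$ of $x$. Since $k$ is lower semicontinuous, the minimizer $y$ satisfies, for every $z\in[0,1]$,
\begin{equation}\label{eq:local}
  N(t,x)-N(t-h,y)\ge hk(x)f(z)-z(x-y)-o(h)\,.
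\end{equation}
Where $N$ is differentiable, the choice $z=u$ gives $\partial_tN\ge kf(u)$. If $k$ is also continuous at $x$, the straight path of speed $k(x)f'(u)$ gives the opposite inequality. This proves (ii).

Let $k$ be piecewise constant. Away from the jumps and for small $h$, \eqref{eq:dpp} is the Hopf--Lax formula, so $u$ is a Kru\v zkov solution there. At a jump $\xi$, let $u^\pm$ be the traces and $q=k(\xi\pm)f(u^\pm)$. Since the traces are strong, for a.e.\ $t$ and along a sequence $h\to0$,
\[
  N(t,\xi)-N(t-h,y)=qh-u^\pm(\xi-y)+o(h)\,,\qquad0\le\pm(y-\xi)\le\Lambda h\,.
\]
By~\eqref{eq:local} with $z=u^m$, we get $qh+(u^\pm-u^m)(y-\xi)\ge hk(\xi)-o(h)$. Under~\eqref{eq:bad} this forces $q\ge k(\xi)$, whereas $q<k(\xi\pm)$. So $u$ is the entropy solution.

Finally, if $k\le\theta\tilde k$, rescaling time gives $N(t,x)\le\tilde N(\theta t,x)$. Hence $N$ depends continuously on $k$ in the uniform norm, and the last assertion follows.\fin

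\end{document}
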